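\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Charge order up to the percolation threshold in Al substituted half doped manganites: Exact results for a double exchange model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how much non-magnetic Mn site substitution charge order can tolerate in a standard model of the half doped manganites. In Pr$_{0.5}$Ca$_{0.5}$Mn$_{1-x}$Al$_x$O$_3$ only traces of the order were found at $x=10\%$, and simulations lose long range order at a similar level. We consider the three dimensional one orbital double exchange model with cooperative breathing distortions, with Al as a pure vacancy and a mean Mn valence of 3.5. We prove that long range charge order persists at non-zero temperature for every Al content below the percolation threshold of about 68.8\%. This limit is sharp if the AlO$_6$ octahedra are rigid. If they are deformable, the order persists for every $0<x<1$. Both results hold for any bandwidth, any non-zero electron-phonon coupling and any interaction between the core spins. Explicit lower bounds are obtained for the ordering temperature in narrow bands and for the ground state valence contrast at intermediate coupling.
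\end{abstract}
\maketitle

A few percent of a foreign ion at the Mn site is often enough to remove charge order (CO) from a half doped manganite \cite{barnabe}. Nair and Banerjee \cite{nair} found that Al acts more gently: signatures of CO remain in Pr$_{0.5}$Ca$_{0.5}$Mn$_{1-x}$Al$_x$O$_3$ up to $x=10\%$, which they attributed to the matching size and the empty d shell of Al. Later experiments found finite antiferromagnetic clusters and a ferromagnetic tendency already at 2.5\% \cite{later}. Simulations of two orbital models also show that the CO is easily destabilised \cite{pradhan,chen}. Chen \textit{et al.} \cite{chen} lost long range CO at 9.4\% on an $8\times8$ lattice even at fixed Mn valence, and ascribed this to the frustration caused by impurities on both sublattices. In the one orbital model a random potential destroys the CO by acting as a random field \cite{motome}. On the rigorous side, CO at low temperature has been proved on periodic lattices for the Falicov-Kimball model \cite{kl} and for strongly coupled Holstein models \cite{lm,mp}. Order down to the percolation threshold is known for the classical Ising ferromagnet \cite{georgii}. These results leave open how far the CO of itinerant electrons survives the removal of Mn sites.

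Here we answer this question for an ideal Al dopant, which removes an orbital and a core spin but exerts no potential or static strain on its neighbours. The Mn valence is held at 3.5 on average. This choice follows the titrations of Ref.~\cite{nair}, which correspond to between 0.49 and 0.53 e$_g$ electrons per Mn throughout the series, whereas exact oxygen stoichiometry would give 0.44 at $x=10\%$. We show that true long range order then survives to the largest concentration that the connectivity of the lattice permits. Our results are theorems about a model, and their bearing on real samples is discussed at the end.

Let $\Lambda$ be a cube of $N$ sites of the simple cubic lattice, with free boundaries. Each site is independently Al with probability $x$ and Mn otherwise, and $M$ is the set of Mn sites. We use the double exchange model with cooperative breathing modes \cite{verges,motome}, at infinite Hund coupling:
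\begin{align}
H={}&-\sum_{\langle ij\rangle\subset M}(t_{ij}c_i^\dagger c_j+\mathrm{h.c.})-g\sum_{i\in M}Q_i\,(n_i-\tfrac12)\nonumber\\
&+\frac K2\sum_{i\in\Omega}Q_i^2+\lambda\sum_{\langle ij\rangle\subset\Omega}Q_iQ_j+H_S .\label{H}
\end{align}
The distortions $Q_i$ and the core spins are classical and in thermal equilibrium with the electrons. The hopping $t_{ij}$ is $t$ times the overlap of the spin-$\frac12$ coherent states along the two core spins, so it is complex and $|t_{ij}|\le t$. The term $H_S$ is any continuous function of the core spins, such as a superexchange. Ising spins or a frozen spin pattern may be used instead. We assume $g>0$ and $0<\lambda<K/6$, the upper limit ensuring elastic stability. The set $\Omega$ consists of the octahedra that can breathe: $\Omega=M$ for \textit{rigid} Al and $\Omega=\Lambda$ for \textit{deformable} Al. The ensemble is grand canonical with no further chemical potential, and $\beta=1/T$.

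With $\epsilon_i=\pm1$ on the two sublattices, the staggered charge and the order parameter are
\[
D=\sum_{i\in M}\epsilon_i(n_i-\tfrac12),\qquad m^2=\liminf_{N\to\infty}\frac{\overline{\langle D^2\rangle}}{N^2},
\]
where the bar averages over the Al positions. Thus $m>0$ means a superlattice Bragg peak. Let $p_c$ be the site percolation threshold of the cubic lattice, numerically $0.3116$ \cite{ziff}. Our main result is the following.

\textit{For rigid Al and every $0<x<1-p_c$, there is a $T_0>0$, depending only on $x,t,g,K,\lambda$, such that $m>0$ for all $0<T<T_0$. For rigid Al and $x>1-p_c$, $m=0$ at every temperature. For deformable Al the first statement holds for every $0<x<1$.}

We know of no earlier proof of CO for itinerant electrons on a randomly diluted lattice. Our proof uses three standard results.

(a) In an Ising ferromagnet in zero field, with $\sigma_B=\prod_{i\in B}\sigma_i$, one has $\langle\sigma_B\rangle\ge0$ and $\langle\sigma_B\sigma_i\sigma_j\rangle\ge\langle\sigma_B\rangle\langle\sigma_i\sigma_j\rangle$ \cite{gks}. Moreover, $\langle\sigma_i\sigma_j\rangle$ is at least the probability that $i$ and $j$ are connected when each bond, of coupling $J$, is opened independently with probability $\tanh\beta J$ \cite{accn}.

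(b) Consider site percolation at density $p>p_c$, with infinite cluster density $\theta$, restricted to a cube of side $\ell$. Fix a small $\eta>0$. With probability tending to one as $\ell\to\infty$, exactly one cluster has diameter above $\eta\ell$, and it has at least $\theta\ell^3/2$ sites \cite{pp}.

(c) Suppose each site of a cubic lattice is good with probability at least $1-\delta$, conditionally on the states of all sites beyond a fixed distance. Then the good sites stochastically dominate independent site percolation at a density that tends to one as $\delta\to0$ \cite{lss}.

We first show that the electrons never frustrate the checkerboard, wherever the Al ions sit and however the core spins point. Put $v_i=\epsilon_iQ_i$, and regard $\epsilon$ and $v$ as diagonal matrices when needed. The one electron Hamiltonian is $h(v)=h_0-g\epsilon v$, where the hopping matrix $h_0$ anticommutes with $\epsilon$. With $\omega_n=(2n+1)\pi T$, the electronic trace at fixed spins is
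\begin{align}
Z(v)&=\det\left[2\cosh\tfrac12\beta h(v)\right]\nonumber\\
&=2^{|M|}\prod_{n\ge0}\omega_n^{-2|M|}\,\bigl|\det(h(v)+i\omega_n)\bigr|^2 .\label{Z}
\end{align}
Since $\epsilon h(v)\epsilon=-h(-v)$, $Z$ is even and $\langle n_i\rangle=\frac12$, as required. Now $-\epsilon(h+i\omega)=gv+A$, where $A=-\epsilon h_0-i\omega\epsilon$ is anti-Hermitian. Its real part $A'$ is therefore antisymmetric and its imaginary part $A''$ is symmetric, and
\[
|\det(h+i\omega)|^2=\det\left[\begin{pmatrix}gv&0\\0&gv\end{pmatrix}+\begin{pmatrix}A'&-A''\\A''&A'\end{pmatrix}\right].
\]
The second matrix is real and antisymmetric. Expand the determinant in the entries of the first matrix. Each coefficient is a sum of principal minors of the second, and each such minor is zero or the square of a real Pfaffian. Every factor in Eq.~(\ref{Z}) is thus a polynomial in the $v_i$ with non-negative coefficients. Positivity of a closely related kind is used to remove the sign problem for spinless fermions with real hopping \cite{sign}.

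Let $F(v)$ be the integral of $Z(v)e^{-\beta H_S}$ over the core spins, and write $v_i=\sigma_iy_i$ with $\sigma_i=\pm1$ and amplitudes $y_i\ge0$. Then
\begin{equation}
F(v)=\sum_{B\subset M}F_B(y)\,\sigma_B ,\label{F}
\end{equation}
where every $F_B$ is non-negative and non-decreasing in each $y_i$. Indeed, this property holds for the partial products in Eq.~(\ref{Z}), and it is preserved by pointwise limits and by the spin integration. The exact statistical weight of the distortions is
\[
W(v)=F(v)\,e^{-\beta(v,Lv)/2},
\]
where $L$ is $K$ minus $\lambda$ times the adjacency matrix of $\Omega$. Note that $L\ge\kappa_0\equiv K-6\lambda>0$.

Equation (\ref{F}) has two consequences. The first concerns the signs. At fixed amplitudes, let $\langle\cdot\rangle_I$ refer to the Ising ferromagnet with couplings $\lambda y_iy_j$. By (a),
\[
\langle\sigma_i\sigma_j\rangle_y=\frac{\sum_BF_B\langle\sigma_B\sigma_i\sigma_j\rangle_I}{\sum_BF_B\langle\sigma_B\rangle_I}\ge\langle\sigma_i\sigma_j\rangle_I\ge0 .
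\]
Given the amplitudes, declare each bond of $\Omega$ open independently with probability $\tanh(\beta\lambda y_iy_j)$. The total staggered distortion $X=\sum_{i\in\Omega}v_i$ then satisfies
\begin{equation}
\langle X^2\rangle\ge\Bigl\langle\sum_{U}\Bigl(\sum_{i\in U}y_i\Bigr)^2\Bigr\rangle ,\label{X}
\end{equation}
where $U$ runs over the open clusters.

The second consequence is that a distortion spreads to its neighbours. Fix a bond $\langle ij\rangle$ of $\Omega$ and all amplitudes except $y_i=y$. Write each bond factor of $W$ as $\cosh(\beta\lambda y_ky_l)[1+\sigma_k\sigma_l\tanh(\beta\lambda y_ky_l)]$ and sum over the signs. Every surviving term is a product of non-negative, non-decreasing functions of $y$, apart from the Gaussian factor. The conditional density of $y$ is therefore $e^{-\beta Ky^2/2}\cosh(\beta\lambda y_jy)$ times a non-decreasing function. Without that function it would be the law of $|\xi|$, with $\xi$ Gaussian of mean $\lambda y_j/K$ and variance $T/K$. A non-decreasing factor can only lower the probability of small $y$. Hence, whenever $y_j\ge b$,
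\begin{equation}
P\Bigl(y_i<\frac{\lambda b}{2K}\Bigm|y_k,\ k\ne i\Bigr)\le e^{-\beta\lambda^2b^2/8K}.\label{spread}
\end{equation}

A source of distortion is still needed, and at weak coupling the Al ions themselves provide one. Dilution is known to produce strictly localised states at the band centre \cite{ke}. Call a site $r$ a \textit{fork} if $r$ and $r\pm e_1$ are Mn while the ten other neighbours of $r\pm e_1$ are Al. A vector supported on $r\pm e_1$ is annihilated by $h_0$ if it satisfies one linear condition, at $r$. Each fork therefore carries a zero mode for any spin configuration, and the modes of different forks have disjoint supports.

Consider rigid Al with $0<x<1-p_c$, and let $2\nu$ be the probability that the origin is a fork in the infinite Mn cluster. This is positive. With positive probability an infinite Mn path outside $[-3,3]^3$ starts next to that cube. Independently, and with positive probability, the Mn sites of the cube are precisely its surface together with $0,\pm e_1,e_2,2e_2$.

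We now coarse grain in the usual manner of supercritical percolation \cite{pp}. Tile the lattice with cubes $B_k$ of side $\ell$, and let $B_k^+$ be the concentric cube of side $3\ell$. Only blocks with $B_k^+\subset\Lambda$ are used. Let $C_k$ and $G_k$ be the largest Mn clusters of $B_k$ and $B_k^+$. Call $k$ \textit{regular} if $C_k$ has at least $\theta\ell^3/2$ sites and contains at least $\nu\ell^3$ forks with their two arms, and if every connected Mn set in $B_k^+$ with at least $\theta\ell^3/2$ sites lies in $G_k$. The probability of this tends to one as $\ell\to\infty$. The conditions on cluster sizes follow from (b), applied to both cubes. By the ergodic theorem, for small $\eta$ at least $\nu\ell^3$ forks of the infinite cluster lie in $B_k$ further than $\eta\ell+2$ from its faces, with probability tending to one. By (b) these belong to $C_k$. If $k$ and $k'$ are adjacent and regular, then $G_k$ contains both $C_k$ and $C_{k'}$.

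For deformable Al and any $0<x<1$, take instead $C_k=B_k$, $G_k=B_k^+$, $\theta=1$ and $2\nu=x^{10}(1-x)^3$. The same properties then follow from the law of large numbers, with regularity reduced to the condition on forks. The rest of the argument is common to the two cases.

A regular block is very unlikely to remain undistorted. Put
\[
s=\frac{\nu g}{2K},\qquad\gamma=\frac{\nu^2g^2}{24K},\qquad a=\frac{\gamma}{g},
\]
and take $\ell\ge12t/\gamma$. Write $C=C_k$, let $1_C$ be its indicator, and let $Z_C$ be the trace (\ref{Z}) for the Mn sites of $C$ alone. At most $6\ell^2$ hopping terms join $C$ to the other sites, and each has norm at most $t$. Removing them changes $\ln Z$ by at most $6\beta t\ell^2$. For $v=\pm s$ on $C$ one has $h^2=h_0^2+g^2s^2$ there. No factor of $Z_C$ is then smaller than at $v=0$, and the zero modes give
\[
Z_C(\pm s)/Z_C(0)\ge\bigl(\tfrac12e^{\beta gs/2}\bigr)^{\nu\ell^3}.
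\]
Also $|\partial\ln Z_C/\partial v_i|\le\beta g/2$. Hence, if $y_i<a$ throughout $C$,
\[
\frac{Z(v\pm s1_C)}{Z(v)}\ge2^{-\nu\ell^3}e^{\beta\ell^3(\nu gs/2-ga-12t/\ell)} .
\]
This is uniform in the spins, so it also holds for $F$. In the geometric mean of the elastic weights at $v\pm s1_C$ the terms linear in $s$ cancel. What remains is the weight at $v$ times $e^{-\beta s^2(1_C,L1_C)/2}\ge e^{-\beta Ks^2\ell^3/2}$. Since $\nu gs/2-Ks^2/2=3\gamma$, we obtain
\[
\tfrac12\bigl[W(v+s1_C)+W(v-s1_C)\bigr]\ge2^{-\nu\ell^3}e^{\beta\gamma\ell^3}W(v).
\]
Integrate over $|v_i|<a$, $i\in C$, with the other distortions fixed. The left side gives at most the full conditional normalisation, so
\begin{equation}
P\Bigl(\max_{i\in C}y_i<a\Bigm|v_j,\ j\notin C\Bigr)\le2^{\nu\ell^3}e^{-\beta\gamma\ell^3}.\label{seed}
\end{equation}

These local distortions lock together. Let $R=27\ell^3$ and $a_n=a(\lambda/2K)^n$. Call a regular block \textit{ordered} if $y_i\ge a_R$ throughout $G_k$ and all bonds of $G_k$ are open, and \textit{faulty} otherwise. Since $G_k$ is connected and has at most $R$ sites, one of three events occurs in a faulty block. The first is that $y_i<a$ throughout $C_k$. The second is that $y_j\ge a_n$ and $y_i<a_{n+1}$ for some bond of $G_k$ and some $n<R$. The third is that some bond of $G_k$ with both amplitudes at least $a_R$ is closed. Fix the Al positions, and condition on the amplitudes and bonds lying entirely outside $B_k^+$. By Eqs.~(\ref{seed}) and (\ref{spread}), the probability that $k$ is faulty is at most
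\[
\delta=2^{\nu\ell^3}e^{-\beta\gamma\ell^3}+6R^2e^{-\beta\lambda^2a_R^2/8K}+6Re^{-2\beta\lambda a_R^2}.
\]

Regularity depends only on the Al positions in $B_k^+$. By (c) we can therefore fix $\ell$ so large that the regular blocks dominate independent percolation at density 0.9. Next choose $T_0$ so that, for $T<T_0$, $\delta$ is small enough for (c) to give the same domination for the blocks that are not faulty. This second domination holds for every Al configuration, so the ordered blocks dominate independent percolation at density $0.81>p_c$. By (b), with probability tending to one, a fixed fraction of all blocks form a connected set of ordered blocks. Their sets $G_k$ belong to a single open cluster, and each block contributes at least $\theta\ell^3/2$ distinct sites with $y_i\ge a_R$. Equation (\ref{X}) now gives
\begin{equation}
\overline{\langle X^2\rangle}\ge cN^2\label{lro}
\end{equation}
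for large $N$, with $c>0$.

The charge follows the lattice. The mean of $\epsilon_i(n_i-\frac12)$ at fixed $v$ is $d_i=(\beta g)^{-1}\partial\ln F/\partial v_i$, with $d_i=0$ on Al sites. Sum the identity $\int\partial(XW)/\partial v_i\,dv=0$ over $i\in\Omega$. Writing $z_i\le6$ for the coordination in $\Omega$, and using $\langle Xv_i\rangle\ge0$, we find
\begin{align*}
g\langle XD\rangle&=\sum_{i\in\Omega}(K-\lambda z_i)\langle Xv_i\rangle-|\Omega|T\\
&\ge\kappa_0\langle X^2\rangle-NT .
\end{align*}
Averaging over the Al positions and applying the Schwarz inequality gives $m\ge\kappa_0\sqrt c/g>0$.

For the converse, take rigid Al and fix the core spins. The Mn clusters $C$ are then independent, and the staggered charge of each has mean zero by the symmetry $v\to-v$. Hence $\langle D^2\rangle\le\frac14\sum_C|C|^2$. For $x>1-p_c$ all clusters are finite, so the average of this sum is $o(N^2)$ and $m=0$. This completes the proof of the main result.

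Forks are rare, so the temperature $T_0$ obtained above is extremely small. In narrow bands every Mn ion is a source of distortion, and a useful explicit bound follows. Let $E_p=g^2/2K$ be the polaron energy. The hopping terms at one Mn site $i$ have total norm at most $\sqrt6\,t$, and their thermal mean vanishes once that site is decoupled. By the Peierls-Bogoliubov inequality and the norm bound,
\[
1\le\frac{Z(v)}{2\cosh(\beta gv_i/2)\,Z^{(i)}}\le e^{\sqrt6\beta t},
\]
where $Z^{(i)}$ is the trace without site $i$ and does not depend on $v_i$. The same bounds hold after the spin integration. Given the other distortions, the density of $y_i$ is thus proportional to
\[
e^{-\beta Ky^2/2}\cosh(\beta gy/2)\cosh\Bigl(\beta\lambda y\sum_jv_j\Bigr)
\]
times a factor between 1 and $e^{\sqrt6\beta t}$, the sum being over the neighbours of $i$. The last cosh increases with $y$. The first two factors give the modulus of a Gaussian of mean $g/2K$ and variance $T/K$. For any $0<\alpha<1$, the conditional probability that $y_i<\alpha g/2K$ is therefore at most
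\[
q=\tfrac12\exp\bigl\{-\beta\bigl[\tfrac14(1-\alpha)^2E_p-\sqrt6\,t\bigr]\bigr\}.
\]

When $q<1$, the Mn sites with $y_i\ge\alpha g/2K$ dominate independent percolation at density $(1-x)(1-q)$. Bonds between them are open with probability at least $\tanh(\alpha^2\beta\lambda E_p/2K)$. Connections in such a mixed percolation are at least as likely as in site percolation at the product of the two densities \cite{hamm}. To see this, explore a cluster and test each new site only once, through the first bond that reaches it. By (b) and Eq.~(\ref{X}), Eq.~(\ref{lro}) again holds, and so $m>0$, whenever
\begin{equation}
(1-x)(1-q)\tanh\frac{\alpha^2\lambda E_p}{2KT}>p_c .\label{Tc}
\end{equation}
Table 1 lists the resulting bounds on the ordering temperature $T_{CO}$ for one choice of parameters. They fall gradually with Al content.

\begin{table}
\caption{Lower bounds for rigid Al and $\lambda=K/10$, rounded down. The ordering temperature is from Eq.~(\ref{Tc}) with $E_p=20t$, $\alpha=1/4$ and the numerical value of $p_c$. The ground state valence contrast is from Eq.~(\ref{contrast}) with $E_p=2.5t$ and $z=6(1-x)$.}
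\begin{ruledtabular}
\begin{tabular}{cccccc}
$x$&2.5\%&5\%&10\%&30\%&50\%\\
\hline
$T_{CO}/t$&0.17&0.17&0.16&0.12&0.08\\
$2\langle D\rangle/|M|$&0.34&0.32&0.28&0.18&0.15\\
\end{tabular}
\end{ruledtabular}
\end{table}

At intermediate coupling the strength of the order can be bounded in the ground state. Take rigid Al, any Al positions and any spin configuration, in particular the optimal one. The energy of a distortion is
\[
\mathcal E(v)=\tfrac12(v,Lv)-\tfrac12\mathrm{Tr}\,|h(v)| .
\]
Letting $\beta\to\infty$ in the positivity of Eq.~(\ref{Z}) shows that $\mathrm{Tr}|h(v)|\le\mathrm{Tr}|h(y)|$, and that the right side is non-decreasing in each $y_i$. Since $\lambda>0$, a minimiser has no bond with $v_iv_j<0$. Nor can it have an undistorted site next to a distorted one, since raising that amplitude would lower the energy. On each Mn cluster it is therefore either zero or a checkerboard without a single defect.

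Choose the positive sign on every distorted cluster. Such a cluster is insulating, since a normalised vector $\psi$ on it satisfies
\[
\|h\psi\|\ge\mathrm{Re}\,\bigl(\psi,(gv-\epsilon h_0)\psi\bigr)\ge g\min_iv_i>0 .
\]
Its electronic ground state is unique, and $d_i=(2g)^{-1}\partial\,\mathrm{Tr}|h|/\partial v_i\ge0$. On an undistorted cluster the stationarity condition $Lv=gd$ gives $d_i=0$. Thus $0\le d_i\le\frac12$ everywhere. The kinetic energy is at least $\mathcal E(0)$, so at the minimum
\[
\mathcal E(v)-\mathcal E(0)\ge\tfrac12(v,Lv)-g(v,d)\ge-\frac{g^2(d,d)}{2\kappa_0}\ge-\frac{g^2\langle D\rangle}{4\kappa_0}.
\]

For an upper bound, take a uniform trial distortion $v_i=u$. Let $z$ be the mean number of Mn neighbours of a Mn site, which tends to $6(1-x)$, and put $\kappa=K-\lambda z$ and $w=t\sqrt z$. The mean square eigenvalue of $h_0$ is at most $w^2$. The function $\sqrt{\zeta+g^2u^2}-\sqrt\zeta$ is convex and decreasing in $\zeta$, so Jensen's inequality gives
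\[
\frac{\mathcal E(u)-\mathcal E(0)}{|M|}\le\frac{\kappa u^2}2-\frac{\sqrt{w^2+g^2u^2}-w}{2}.
\]
For $g^2>2\kappa w$ the minimum of the right side is $-(g^2/8\kappa)(1-2\kappa w/g^2)^2$. Comparing the two bounds yields
\begin{equation}
\frac{2\langle D\rangle}{|M|}\ge\frac{K-6\lambda}{K-\lambda z}\left(1-\frac{(K-\lambda z)\,t\sqrt z}{KE_p}\right)^2 .\label{contrast}
\end{equation}
The left side is the valence contrast between the sublattices, equal to one for ideal Mn$^{3+}$/Mn$^{4+}$ order. It remains substantial well beyond 10\% of Al (Table 1).

Our argument needs the particle-hole symmetry of Eq.~(\ref{H}). It does not cover a shift of the mean valence, the Coulomb potential or size mismatch of a real dopant, A site disorder, or the orbital order of two orbital models. It therefore does not contradict Refs.~\cite{pradhan,chen,motome}, and it does not predict CO at 68\% of Al in Pr$_{0.5}$Ca$_{0.5}$MnO$_3$. It does show that cutting the Mn-O-Mn network at random, on both sublattices, is not in itself a source of charge frustration. Within the one orbital description, a complete loss of long range order below the percolation threshold requires one of the omitted effects.

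In summary, we have proved that long range CO in the half filled cooperative double exchange model survives ideal non-magnetic substitution up to the percolation threshold, about 68.8\%, and not beyond it when the dopant octahedra are rigid. With deformable octahedra it survives at every concentration $0<x<1$. The electrons never oppose the checkerboard, whatever the magnetic state, and the zero modes created by the dopants nucleate it at arbitrarily weak coupling. These results support the suggestion of Ref.~\cite{nair} that the tolerance of CO to Al reflects how little this ion disturbs its surroundings. They also suggest that mixtures of non-magnetic dopants, chosen to match the mean valence and size of Mn, are the natural route to CO beyond 10\%.

\end{document}
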